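\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}

\begin{document}

\title{Dehn filling and periodicity of rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Away from finitely many lines in Dehn surgery space, all Dehn fillings of a cusped hyperbolic $3$--manifold have the same Heegaard genus. We prove the corresponding theorem for the rank of the fundamental group, which takes a different form. For every cusped hyperbolic $3$--manifold, the rank of the filled manifold is a periodic function of the filling slopes, away from finitely many lines. Periodic cannot be improved to constant: we construct manifolds whose fillings have rank $2h$ or $2h+1$ according to the parity of the slope. It follows that the fillings whose rank is smaller than their genus always have a rational density, and that this density can be positive.
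\end{abstract}

\maketitle

\section{Introduction}

Moriah and Rubinstein showed in 1997 that most Dehn fillings of a cusped hyperbolic $3$--manifold create no new Heegaard surfaces of bounded genus \cite{MR}. Rieck and Sedgwick confined the exceptions to finitely many lines in Dehn surgery space \cite{RS}, and Futer and Purcell identified these lines explicitly \cite{FP}. In particular, the Heegaard genus of the filled manifold is constant off finitely many lines.

The algebraic counterpart of Heegaard genus is the \emph{rank}, the least number of generators of the fundamental group. Waldhausen asked whether the two are always equal. Boileau and Zieschang found Seifert fibered counterexamples \cite{BZ}, and Li found hyperbolic ones \cite{Li}. Thus the results above do not determine the rank of a filling. Shalen proposed an analogue of the Moriah--Rubinstein theorem for rank in \cite[Section 5]{Shalen}, but as far as we know, no general description of the rank as a function of the slope has been available. The algorithm of Kapovich and Weidmann \cite{KW2} computes the rank of one filling at a time. The structure theorem of Biringer and Souto \cite{BS} requires a lower bound on injectivity radius, which fails along any infinite family of fillings.

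This paper describes how the rank varies. Let $X$ be an orientable hyperbolic $3$--manifold of finite volume with $k\geq 1$ cusps. Fix horospherical tori, with fundamental groups $P_1,\dots,P_k\cong\ZZ^2$. We write $\ell$ for Euclidean length on these tori and $\Delta$ for algebraic intersection number. A \emph{slope} is a primitive vector $s_i\in P_i$, and $X(s)$ is the closed manifold obtained by filling along $s=(s_1,\dots,s_k)$.

\begin{define}\label{def:generic}
The tuple $s$ is \emph{$N$--long} if $\ell(s_i)>N$ for every $i$. It is \emph{$N$--generic} if $|\Delta(p,s_i)|>N$ for every $i$ and every nonzero $p\in P_i$ with $\ell(p)\leq N$. We write $s\equiv s'\pmod N$ if $s_i-s_i'\in NP_i$ for every $i$.
\end{define}

Generic tuples are long, and genericity excludes only finitely many lines in each $P_i$.

\begin{theorem}\label{thm:main}
For every $X$ as above there is an integer $N\geq1$ with the following properties.
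\begin{enumerate}
\item\label{i:periodic} If $s$ and $s'$ are $N$--generic and $s\equiv s'\pmod N$, then
\[\rank\pi_1X(s')=\rank\pi_1X(s).\]
\item\label{i:max} If $s$ is $N$--generic, $s'$ is $N$--long and $s\equiv s'\pmod N$, then
\[\rank\pi_1X(s')\leq\rank\pi_1X(s).\]
\end{enumerate}
\end{theorem}

Part \eqref{i:periodic} reduces the ranks of all generic fillings to a finite table. Part \eqref{i:max} says that each entry of the table is the maximum over the long fillings in its residue class. Hence a lower bound for the rank of a single long filling, however it was obtained, holds for every generic filling in the same class.

We define the density of a set of fillings as its limiting proportion among the tuples with all $\ell(s_i)\leq R$, as $R\to\infty$.

\begin{corollary}\label{cor:density}
For each $r$, the fillings of $X$ of rank $r$ have a density, and this density is rational. The same holds for the fillings whose rank is smaller than their Heegaard genus.
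\end{corollary}

The congruence in Theorem \ref{thm:main} has no counterpart for Heegaard genus. It cannot be omitted.

\begin{theorem}\label{thm:example}
For every $h\geq5$ there is a one-cusped hyperbolic manifold $X$, fibering over the circle with fiber $F$ of genus $h$ and one boundary component, such that for every slope $s$,
\[
\rank\pi_1X(s)=\begin{cases}2h&\text{if $\Delta(\partial F,s)$ is odd,}\\ 2h+1&\text{if $\Delta(\partial F,s)$ is even.}\end{cases}
\]
Off finitely many lines, $X(s)$ has Heegaard genus $2h+1$. Thus the fillings of $X$ whose rank is smaller than their genus have density $2/3$.
\end{theorem}

The construction is a hyperbolic version of the phenomenon found by Boileau and Zieschang \cite{BZ}: a fiber of a double cover of $X$ generates the group of the filling.

We point out two limitations. Unlike the constants of \cite{FP}, our integer $N$ is not explicit, because it comes from a compactness argument. Also, on the excluded lines we obtain only the upper bound \eqref{i:max}.

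The proof of Theorem \ref{thm:main} transfers a generating set from $X(s)$ to $X(s')$, although there is in general no map between these manifolds that could carry it. We use three tools.

First, we describe subgroups by finite graphs of groups in which all winding around the filling cores is left as a free parameter. We call these \emph{schemes}. Section \ref{sec:schemes} shows that a scheme can be folded in a way that is dictated by the slope $s$ but does not increase the number of generators for the slope $s'$. Folding of graphs of groups is developed in \cite{Bass,KWM}, and Weidmann and Weller \cite{WW} use closely related carrier graphs inside a fixed relatively hyperbolic group. What is new here is the bookkeeping across different fillings.

Second, the wide Dehn fillings of Groves and Manning \cite{GM} show that a folded scheme gives uniformly quasiconvex subgroups of the filled groups, unless it contains a virtual fiber. This is done in Section \ref{sec:hulls}. Virtual fibers are handled by an arithmetic argument in Section \ref{sec:fibers}.

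Third, we absorb generators into schemes one at a time, by the Nielsen method of Kapovich and Weidmann \cite{KW}. Souto's carrier graphs \cite{Souto} play a similar role in earlier work on rank. This step, in Section \ref{sec:assembly}, completes the proof. Theorem \ref{thm:example} is independent of the rest and is proved in Section \ref{sec:example}.

\section{Subgroups of the cusped manifold}\label{sec:prelim}

In this section we collect two facts about subgroups of $\Gamma=\pi_1X$ and set up the compactness argument. We write $\Gamma(s)=\Gamma/\ncl{s}=\pi_1X(s)$, and use additive notation inside the groups $P_i$.

The first fact follows from the tameness theorem \cite{Agol,CG} and the covering theorem \cite{Canary}.

\begin{theorem}\label{thm:tame}
A finitely generated subgroup $J\leq\Gamma$ is either geometrically finite or a \emph{virtual fiber}. In the second case, $J$ is the fundamental group of a compact, connected, possibly non-orientable surface, whose boundary components correspond to the double cosets in $\bigsqcup_iJ\backslash\Gamma/P_i$. Moreover, there are a normal subgroup $\Gamma_1\leq\Gamma$ of finite index and an epimorphism $\varphi\colon\Gamma_1\to\ZZ$ whose kernel is a subgroup of finite index in $J$.
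\end{theorem}

A virtual fiber is free, so $\varphi$ is nonzero on every rank two subgroup of $\Gamma_1$. Geometrically finite subgroups, which include those of finite index, are relatively quasiconvex and have finitely many conjugacy classes of maximal parabolic subgroups \cite{Hruska}.

\begin{lemma}\label{lem:roots}
Let $J_0\leq J_1\leq\cdots$ be finitely generated subgroups of $\Gamma$. Suppose that each $J_{m+1}$ is obtained by adjoining to $J_m$ an element of some $gP_ig^{-1}$ that meets $J_m$ in a group of rank two. Then the chain is eventually constant.
\end{lemma}

\begin{proof}
The adjoined element has a power in $J_m$, so $H_1(J_m;\QQ)\to H_1(J_{m+1};\QQ)$ is onto. After discarding finitely many terms, these maps are isomorphisms.

Call a horoball \emph{full} for $J_m$ if its stabilizer in $J_m$ has rank two. The $J_m$--orbits of full horoballs correspond to the torus boundary components of the $J_m$--cover of the truncated manifold. The kernel of the map from the first homology of these tori to $H_1(J_m;\QQ)$ is isotropic for the intersection form. Hence there are at most $b_1(J_0)$ such orbits.

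Two distinct orbits cannot merge later in the chain. For suppose that $\gamma\in J_{m'}$ takes $B_1$ to $B_2$, where these horoballs are full and inequivalent for $J_m$. Choose independent elements $x,y\in J_m$ stabilizing $B_1$ whose conjugates $x',y'$ by $\gamma$ also lie in $J_m$. Then $x-x'$ and $y-y'$ vanish in $H_1(J_{m'};\QQ)$, hence in $H_1(J_m;\QQ)$. Their intersection number is $x\cdot y+x'\cdot y'$. The two terms are nonzero and have the same sign, because $\gamma$ preserves orientation. This contradicts isotropy.

The number of orbits of full horoballs is therefore non-decreasing and bounded. So from some point on, a fixed finite list of horoballs represents them all. Each further proper inclusion enlarges the stabilizer of a horoball in the list, and this can happen only finitely often.
\end{proof}

Throughout Sections \ref{sec:schemes}--\ref{sec:fibers} and the proof of Theorem \ref{thm:main}, we fix two sequences of tuples $s_n$ and $s_n'$ such that
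\begin{equation}\label{eq:standing}
\text{$s_n$ is $n!$--generic,}\qquad\text{$s'_n$ is $n!$--long,}\qquad s_n\equiv s'_n\pmod{n!}.
\end{equation}
We also fix a non-principal ultrafilter on the indices $n$. A statement holds \emph{almost always} if it holds on a set belonging to the ultrafilter. When the cusp is clear, we write $s_n$ for its component $s_{n,i}$. By Thurston's Dehn surgery theorem, $X(s_n)$ is almost always hyperbolic. Thus $\Gamma(s_n)$ is torsion-free, and is neither cyclic nor a nontrivial free product.

\begin{lemma}\label{lem:generic}
Let $D\leq P_i$ have rank at most one, and let $b\in P_i$. If $b\in D+\ZZ s_n$ almost always, then $b\in D$.
\end{lemma}

\begin{proof}
Choose $p\neq0$ with $D\leq\ZZ p$. If $b\in D+y_ns_n$, then $\Delta(p,b)=y_n\Delta(p,s_n)$. Since $|\Delta(p,s_n)|\to\infty$, we get $y_n=0$ for large $n$.
\end{proof}

\section{Schemes and folding}\label{sec:schemes}

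In this section we define schemes, and simplify them while controlling the number of generators in $\Gamma(s'_n)$.

\begin{define}\label{def:scheme}
A \emph{scheme} $\cS$ is a finite connected bipartite graph, with black and white vertices and a black base vertex, carrying the following data.
\begin{itemize}
\item Each black vertex $v$ has a finitely generated subgroup $J_v\leq\Gamma$.
\item Each white vertex $w$ has an index $i=i(w)$ and a subgroup $D_w\leq P_i$.
\item Each edge $e$ has an element $g_e\in\Gamma$.
\end{itemize}
A vector of \emph{offsets} $x$ assigns to each edge $e$ an element $x_e\in P_{i(w)}$, where $w$ is the white end of $e$. The \emph{label} of $e$ is $g_ex_e$ when it is traversed from black to white, and the inverse of this in the other direction.

The subgroup $\cS(x)\leq\Gamma$ consists of all products $a_0\lambda_1a_1\cdots\lambda_la_l$, where the $\lambda_j$ are the labels along a closed edge path at the base vertex, and $a_j$ lies in the group of the $j$th vertex of the path. Its image in $\Gamma(s)$ is denoted $\cS(x,s)$.
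\end{define}

Changing the base vertex conjugates these subgroups.

\begin{define}\label{def:cost}
A scheme has \emph{cost at most $c$} if both of the following hold.
\begin{enumerate}
\item\label{i:cost1} Almost always, $\cS(x,s'_n)$ is generated by $c$ elements for every $x$.
\item\label{i:cost2} Either some vertex group contains $\ZZ^2$, or $\cS(x)$ is generated by $c$ elements for every $x$.
\end{enumerate}
A \emph{marked scheme} is a scheme together with a sequence of offset vectors $x_n$. Its \emph{groups} are $L_n=\cS(x_n,s_n)\leq\Gamma(s_n)$.
\end{define}

Note that the groups of a marked scheme are taken in the fillings $s_n$, while its cost is measured in the fillings $s'_n$, and over all offsets.

The following normalizations do not change $\cS(x)$, up to conjugacy.
\begin{itemize}
\item[(N1)] Replace $J_v$ by $\gamma J_v\gamma^{-1}$, and $g_e$ by $\gamma g_e$ for every edge $e$ at $v$.
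\item[(N2)] Replace $g_e$ by $jg_ep$ and $x_e$ by $x_e-p$, where $j\in J_v$ and $p\in P_i$.
\item[(N3)] Add an element of $D_w$ to one offset at $w$, or add the same element of $P_i$ to all offsets at $w$.
\end{itemize}
They preserve the cost. Likewise, adding a multiple of $s_i$ to an offset does not change $\cS(x,s)$.

We now describe four moves on a marked scheme.

\smallskip
\noindent\textbf{(A) Folding at a white vertex.} Suppose $e\neq f$ are edges at $w$, and there is a fixed $b\in P_i$ such that almost always
\[x_{n,e}-x_{n,f}\in b+D_w+\ZZ s_n.\]
By (N2), (N3) and adding multiples of $s_n$, arrange that $x_{n,e}=x_{n,f}$. If $e$ and $f$ have the same black end $v$, delete $f$ and adjoin $g_fg_e^{-1}$ to $J_v$. Otherwise use (N1) to make $g_e=g_f$. Then identify $e$ with $f$, and give the merged black vertex the group generated by the two old ones.

\smallskip
\noindent\textbf{(B) Folding at a black vertex.} Suppose $e\neq f$ are edges at $v$ whose white ends have the same index $i$, and $g_f\in J_vg_eP_i$. By (N2), arrange that $g_e=g_f$.
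\begin{itemize}
\item[(B1)] If the white ends differ, use (N3) to make $x_{n,e}=x_{n,f}$. Identify $e$ with $f$, and give the merged white vertex the sum of the two old groups.
\item[(B2)] If the white ends are the same vertex $w$, delete $f$ and replace $D_w$ by all of $P_i$.
\end{itemize}

\smallskip
\noindent\textbf{(C) Moving elements across an edge.} Suppose $e$ joins $v$ to $w$ and $g_e^{-1}J_vg_e\cap P_i\neq D_w$. Add $g_e^{-1}J_vg_e\cap P_i$ to $D_w$, and then adjoin $g_eD_wg_e^{-1}$ to $J_v$.

\smallskip
\noindent\textbf{(D) Adjoining a meridian.} Suppose that for some $g\in\Gamma$, the group $D=g^{-1}J_vg\cap P_i$ has rank two, and $s_n\notin D$ almost always. Choose $b\in P_i$ with $s_n\in b+D$ almost always, and adjoin $gbg^{-1}$ to $J_v$.

\smallskip
A marked scheme is \emph{reduced} if none of these moves applies.

\begin{proposition}\label{prop:fold}
Given a marked scheme of cost at most $c$, with groups $L_n$, there is a reduced marked scheme of cost at most $c$ whose groups almost always contain conjugates of the $L_n$.
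\end{proposition}

\begin{proof}
Let a single move take $\cS$ to $\cS'$. We check that the groups do not shrink and that the cost does not grow.

For (A) and (B1), after the normalizations, $\cS'(x')$ equals $\cS(x)$, where $x$ assigns the offset of the folded edge to both $e$ and $f$. For (C), we have $\cS'(x)=\cS(x)$, because offsets commute with $D_w$. So these moves preserve the groups and both conditions of Definition \ref{def:cost}.

For (B2), the only effect of the edge $f$ on $\cS(x)$ is to adjoin $x_e-x_f$ to $D_w$. Hence $\cS(x)\leq\cS'(x')$, where $x'$ is the restriction of $x$. Conversely, given any $x'$, we may choose $x_f$ so that $x_e-x_f$ generates the cyclic group $P_i/\ZZ s'_n$. With this choice, $\cS'(x',s'_n)=\cS(x,s'_n)$. So condition \eqref{i:cost1} persists.

For (D), the subgroup $D$ contains $mP_i$ for some $m$. By \eqref{eq:standing}, almost always both $s_n$ and $s'_n$ lie in $b+D$. Thus the image of $J_v$ is unchanged in both $\Gamma(s_n)$ and $\Gamma(s'_n)$. Finally, after (B2) or (D) some vertex group contains $\ZZ^2$, and no move destroys this property. So condition \eqref{i:cost2} persists as well.

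It remains to see that every sequence of moves is finite. Moves (A) and (B) decrease the number of edges, while (C) and (D) preserve it. So eventually only (C) and (D) occur. Each $D_w$ can then grow only finitely often. Once the $D_w$ are stable, (C) applies at most once more to each edge. After that only (D) occurs, and Lemma \ref{lem:roots} applies.
\end{proof}

\begin{lemma}\label{lem:saturated}
In a reduced marked scheme, let $D=g^{-1}J_vg\cap P_i$ for some black vertex $v$ and some $g\in\Gamma$. If $b\in P_i$ lies in $D+\ZZ s_n$ almost always, then $b\in D$.
\end{lemma}

\begin{proof}
If $D$ has rank two, then $s_n\in D$ almost always, since (D) does not apply. Otherwise use Lemma \ref{lem:generic}.
\end{proof}

\section{Convex hulls in the filled groups}\label{sec:hulls}

The aim of this section is to show that the groups of a reduced scheme have uniformly controlled convex hulls. The offsets are unbounded, so we first enlarge $\Gamma$ to a group in which they become constant.

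Fix a finite collection of reduced marked schemes. By Lemma \ref{lem:generic} with $D=0$, the group $P_i$ embeds in the ultraproduct of the infinite cyclic groups $P_i/\ZZ s_n$. Let $A_i$ be the subgroup of this ultraproduct generated by $P_i$ and by the classes $\xi_e$ of the offset sequences $x_{n,e}$ of index $i$. It is a free abelian group of finite rank. Define
\[G=\Gamma*_{P_1}A_1*_{P_2}A_2*\cdots*_{P_k}A_k,\]
where each $A_i$ is amalgamated to $\Gamma$ along $P_i$. The group $G$ is hyperbolic relative to $A_1,\dots,A_k$; see \cite{Dahmani} or \cite[Theorem 1.4]{BW}.

Choosing representing sequences for a basis of $A_i$ gives homomorphisms $A_i\to P_i/\ZZ s_n$, which almost always extend the quotient map on $P_i$. Together they define an epimorphism $\pi_n\colon G\to\Gamma(s_n)$. This is the group-theoretic Dehn filling of $G$ along the subgroups $A_i\cap\ker\pi_n$. Each nonzero element of $A_i$ survives almost always.

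Let $\cX$ be the combinatorial cusped space of $(G,\{A_i\})$, for a finite generating set made of generators of $\Gamma$ and of the $A_i$. Then $\cX_n=\cX/\ker\pi_n$ is a cusped space for $\Gamma(s_n)$. It is a locally finite graph containing a Cayley graph of $\Gamma(s_n)$, and the action on its vertices is free.

We use the following results of Groves and Manning. Let $L\leq G$ be a finitely generated, relatively quasiconvex subgroup. Represent the conjugacy classes of its nontrivial maximal parabolic subgroups as $c_jE_jc_j^{-1}$, with $E_j\leq A_{i_j}$. For a finite set $S\subset\bigcup A_i$, a filling $\pi$ is \emph{$(L,S)$--wide} if $\pi(a)\notin\pi(E_j)$ for all $j$ and all $a\in(S\cap A_{i_j})\smallsetminus E_j$. A property holds for \emph{long, $L$--wide} fillings if, for some finite $S$, it holds for all $(L,S)$--wide fillings that kill no nontrivial element of $S$.

\begin{theorem}[{\cite[Propositions 2.2, 4.5 and 4.7]{GM}}]\label{thm:GM}
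There is $\delta>0$ such that the cusped spaces of all sufficiently long fillings of $G$ are $\delta$--hyperbolic. For $L$ as above, the following hold.
\begin{enumerate}
\item\label{i:qc} There is $\lambda$ such that, for long, $L$--wide fillings $\pi$, every geodesic joining two points of $\pi(L)$ lies within $\lambda$ of the image of the cusped space of $L$.
\item\label{i:sep} If $g\notin L$, then $\pi(g)\notin\pi(L)$ for long, $L$--wide fillings $\pi$.
\end{enumerate}
\end{theorem}

Statement \eqref{i:qc} is the form established in the proof of \cite[Proposition 4.5]{GM}. Each vertex in the image of the cusped space of $L$ lies, at some depth, below an element $\pi(l)$ or $\pi(lc_j)$ with $l\in L$.

\begin{lemma}\label{lem:wide}
Let $\cS$ be one of our reduced marked schemes, with base vertex $v_0$ and groups $L_n$. Suppose every $J_v$ is geometrically finite. Then there is a finitely generated, relatively quasiconvex subgroup $L\leq G$ such that:
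\begin{enumerate}
\item $\pi_n(L)=L_n$ almost always;
\item for each finite set $S$, the filling $\pi_n$ is almost always $(L,S)$--wide;
\item $L\cap\Gamma=J_{v_0}$.
\end{enumerate}
In particular, if $L_n=\Gamma(s_n)$ almost always, then $J_{v_0}=\Gamma$.
\end{lemma}

\begin{proof}
Consider a black vertex $v$ and a double coset $J_vgP_i$ for which $D=g^{-1}J_vg\cap P_i$ is nontrivial. If no edge at $v$ of index $i$ has its element in this double coset, attach a new white vertex with group $D$, by an edge with element $g$ and offset $0$. Only finitely many vertices are added. The scheme stays reduced and its groups are unchanged.

For each white vertex $w$, put
\[E_w=\{a\in A_i:\pi_n(a)\in\pi_n(D_w)\text{ almost always}\}.\]
Since (C) does not apply, $D_w=g_e^{-1}J_vg_e\cap P_i$ for every edge $e$ from $v$ to $w$. So Lemma \ref{lem:saturated} gives $E_w\cap P_i=D_w$. As $E_w$ is finitely generated, $\pi_n(E_w)=\pi_n(D_w)$ almost always. Define $L\leq G$ as in Definition \ref{def:scheme}, with groups $E_w$ at the white vertices and labels $g_e\xi_e$. This gives (1).

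Let $T$ be the Bass--Serre tree of $G$. Its edges at the vertex $\Gamma$ are the cosets $gP_i$ with $g\in\Gamma$, and its edges at the vertex $A_i$ are the cosets of $P_i$ in $A_i$. We verify that our graph of groups is folded.
\begin{itemize}
\item At a black vertex $v$, the edges $g_eP_i$ lie in distinct $J_v$--orbits, since (B) does not apply. The stabilizer of $g_eP_i$ in $J_v$ is $g_eD_wg_e^{-1}$.
\item At a white vertex $w$, the edges $-\xi_e+P_i$ lie in distinct $E_w$--orbits, since a relation $\xi_e-\xi_f\in E_w+P_i$ would allow move (A). Each has stabilizer $E_w\cap P_i=D_w$.
\end{itemize}
Thus the graph of groups with vertex groups $J_v,E_w$ and edge groups $D_w$ is immersed in the graph of groups of $G$. By \cite{Bass} (see also \cite{KWM}), its fundamental group is $L$, and its Bass--Serre tree $T_L$ embeds equivariantly in $T$. This gives (3). Moreover, $L$ is the fundamental group of a finite subgraph of its induced graph of groups, and each vertex group is relatively quasiconvex in the corresponding vertex group of $G$. As the edge groups of $G$ are parabolic, $L$ is relatively quasiconvex by \cite[Theorem 2.6]{BW}.

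Next, suppose that a nontrivial element of $L$ fixes a vertex of type $A_i$ outside $T_L$. It then fixes the path from this vertex to $T_L$. Two distinct edges at a vertex of type $\Gamma$ have trivial common stabilizer, because the family $\{P_i\}$ is malnormal in $\Gamma$. So the path is a single edge, ending at a black vertex of $T_L$. But by the first paragraph, every edge at such a vertex with nontrivial stabilizer in $L$ belongs to $T_L$. This contradiction shows that the groups $E_j$ in the definition of wideness are among the $E_w$. If $a\in A_i\smallsetminus E_w$, then almost always $\pi_n(a)\notin\pi_n(D_w)=\pi_n(E_w)$. This proves (2).

Finally, if $L_n=\Gamma(s_n)$ almost always, Theorem \ref{thm:GM}\eqref{i:sep} shows that every element of $\Gamma$ lies in $L$. Now apply (3).
\end{proof}

Let $d_n$ be the word metric on $\Gamma(s_n)$ with respect to our finite generating set of $\Gamma$ together with all elements of all the $P_i$. Let $\rho\colon\cX_n\to\Gamma(s_n)$ send each vertex to the group element above it, and each other point to the image of a nearest vertex. On vertices, $\rho$ is equivariant and $1$--Lipschitz to $d_n$. It sends each horoball to a set of $d_n$--diameter at most $1$.

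Following \cite[Definition 4.2]{KW}, associate to a nontrivial subgroup $U\leq\Gamma(s_n)$ its limit set $\Lambda(U)$, and the set $E(U)$ of points of $\cX_n$ moved at most $100\delta$ by some nontrivial element of $U$. Write $\operatorname{Conv}$ for the union of the geodesics joining points of a set. The \emph{hull} of $U$ is
\[C(U)=\overline{\operatorname{Conv}\operatorname{Conv}\bigl(\Lambda(U)\cup E(U)\bigr)}.\]

\begin{proposition}\label{prop:hull}
Let $L_n$ be the groups of one of our reduced marked schemes, and suppose they are nontrivial. There is $R$ such that, almost always, $\rho(C(L_n))$ lies within $d_n$--distance $R$ of $L_n$.
\end{proposition}

\begin{proof}
In this proof, ``bounded'' means bounded independently of $n$.

Suppose first that some $J_v$ is a virtual fiber. Then $\Gamma=J_v\Sigma P_1$ for a finite set $\Sigma$, by Theorem \ref{thm:tame}. The group $L_n$ contains the image of $J_v$, conjugated by the label of a fixed edge path, and this label has bounded $d_n$--length. Hence all of $\Gamma(s_n)$ is within bounded distance of $L_n$.

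Now suppose that every $J_v$ is geometrically finite. Let $Y\subset\cX_n$ be the union of the geodesics joining points of $L_n$. This set is $L_n$--invariant and $2\delta$--quasiconvex. By Lemma \ref{lem:wide} and Theorem \ref{thm:GM}\eqref{i:qc}, $\rho(Y)$ is within bounded distance of $L_n$.

Every point of $C(L_n)$ is within bounded distance of a geodesic from $1$ to a point of $\Lambda(L_n)\cup E(L_n)$. Rays to $\Lambda(L_n)$ stay near $Y$. So let $z\in E(L_n)$, with $d(z,gz)\leq100\delta$ and $1\neq g\in L_n$. Let $y$ be a point of $Y$ closest to $z$. The geodesic $[1,z]$ stays near $Y\cup[y,z]$, so it suffices to bound the $d_n$--diameter of $\rho([y,z])$.

Let $B$ bound the number of vertices in a ball of radius $4\delta$ centered at a vertex of the Cayley graph in $\cX_n$. Such a ball is the image of a ball in $\cX$, so $B$ can be chosen independent of $n$. For $0\leq j\leq B$, the distance $d(z,g^jz)$ is bounded. Since $g^jy$ is a point of $Y$ closest to $g^jz$, the distance $d(y,g^jy)$ is bounded too.

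Therefore any point $u\in[y,z]$, outside two end segments of bounded length, lies within $2\delta$ of $g^j[y,z]$. Both $[y,z]$ and $g^j[y,z]$ are parametrized by distance to $Y$, so $d(u,g^ju)\leq4\delta$. If $u$ were a vertex of the Cayley graph, the points $g^ju$ would be $B+1$ distinct vertices in a ball of radius $4\delta$ about $u$, because $g$ has infinite order. This is impossible. So, apart from end segments of bounded length, $[y,z]$ lies in a single horoball, and its image under $\rho$ is bounded.
\end{proof}

\section{Virtual fibers}\label{sec:fibers}

Lemma \ref{lem:wide} says that a reduced scheme with geometrically finite vertex groups can generate $\Gamma(s_n)$ only for a trivial reason. In this section we treat the other case, where generation becomes a question about common divisors.

\begin{proposition}\label{prop:fiber}
Let $\cS$ be a marked scheme of cost at most $r$, such that $\cS(x_n,s_n)=\Gamma(s_n)$ almost always. Suppose some $J_v$ is a virtual fiber. Then $\rank\Gamma(s'_n)\leq r$ almost always.
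\end{proposition}

\begin{proof}
Take $v$ as the base vertex. Let $\varphi\colon\Gamma_1\to\ZZ$ be as in Theorem \ref{thm:tame}, and put $m=[\Gamma:\Gamma_1]$. For offsets $x$ and arbitrary vectors $t=(t_1,\dots,t_k)$ with $t_i\in P_i$, set
\[U(x,t)=\cS(x)\cdot\ncl{t}\leq\Gamma.\]
This subgroup contains $\ker\varphi$. So it equals $\Gamma$ if and only if it surjects onto $\Gamma/\Gamma_1$ and $\varphi(U(x,t)\cap\Gamma_1)=\ZZ$.

Almost always, $(x_n,s_n)$ and $(x_n,s'_n)$ lie in one fixed residue class modulo $m$. Parametrize this class as $(x,t)=(x^0,t^0)+m(y,z)$ with integer vectors $y,z$. Let $(y_n,z_n)$ and $(y_n,z'_n)$ be the parameters of our two points.

The elements of $U(x,t)$ are the values of a fixed group of words in the elements of $\Gamma$ and the variables $x_e,t_i$. The value of a word at $(y,z)$ is its value at $(0,0)$, multiplied by fixed conjugates of the elements $\pm my_e$ and $\pm mz_i$. These all lie in $\Gamma_1$. Hence the value is constant modulo $\Gamma_1$, and so $U(x,t)$ surjects onto $\Gamma/\Gamma_1$ throughout the class. Furthermore, if the value lies in $\Gamma_1$, its image under $\varphi$ is an affine function of $(y,z)$ with integer coefficients. Let $\cM$ be the additive group of all functions arising in this way. Then
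\begin{equation}\label{eq:gcd}
U(x,t)=\Gamma\iff\gcd\{f(y,z):f\in\cM\}=1.
\end{equation}
By hypothesis, this holds at $(y_n,z_n)$. Since $\cS$ has cost at most $r$, it would suffice to find $y$ such that it holds at $(y,z'_n)$.

The word $t_1^m$ contributes the function $f_0=\varphi(mt_1)$. It has the form $c\,\Delta(p,t_1)$, with $c\neq0$ and $p\in P_1$ primitive. Since $s'_n$ is long, $f_0$ is nonzero at $z'_n$ for large $n$.

\smallskip
\noindent\emph{Case 1: some $f_1\in\cM$ depends on $y$.} Say that it has coefficient $\alpha\neq0$ on one coordinate of $y$. By \eqref{eq:standing}, $z'_n\equiv z_n\pmod\alpha$ for large $n$. Using the Chinese remainder theorem on that coordinate, choose $y\equiv y_n\pmod\alpha$ so that $f_1(y,z'_n)$ is not divisible by any prime that divides $f_0(z'_n)$ but not $\alpha$. A prime dividing $\alpha$ cannot divide all the values at $(y,z'_n)$, because they are congruent to the values at $(y_n,z_n)$. Any other prime fails to divide $f_0$ or $f_1$. So \eqref{eq:gcd} holds at $(y,z'_n)$.

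\smallskip
In the remaining cases no function in $\cM$ depends on $y$. By \eqref{eq:gcd}, the fixed subgroup $H=\cS(x^0)$ almost always surjects onto $\Gamma(s_n)$.

\smallskip
\noindent\emph{Case 2: $H$ has finite index.} Whether $H$ surjects onto $\Gamma(s)$ depends only on the images of the $s_i$ in the quotient of $\Gamma$ by the normal core of $H$. By \eqref{eq:standing}, $H$ almost always surjects onto $\Gamma(s'_n)$. Its image $\cS(x^0,s'_n)$ is generated by $r$ elements.

\smallskip
Otherwise $H\cap\Gamma_1=\ker\varphi$, so $H$ is a virtual fiber. Then $H$ is free, and no vertex group of $\cS$ contains $\ZZ^2$. By Definition \ref{def:cost}\eqref{i:cost2}, $H$ is generated by $r$ elements. Let $\Sigma$ be its surface, as in Theorem \ref{thm:tame}.

\smallskip
\noindent\emph{Case 3: $\Sigma$ has at least two boundary components.} Then $H$ has a free basis containing a boundary element, which lies in some $gP_ig^{-1}$. Let $H'=\langle H,gP_ig^{-1}\rangle$. The image of $P_i$ in any filling is cyclic, so the image of $H'$ in any filling is generated by $r$ elements. Also $H'$ has finite index, since it contains $\ker\varphi$ and $\varphi(H'\cap\Gamma_1)\neq0$. As in Case 2, $H'$ almost always surjects onto $\Gamma(s'_n)$.

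\smallskip
\noindent\emph{Case 4: $\Sigma$ has one boundary component.} Then $k=1$ and $\Gamma=HP_1$. Every conjugate of $mp$ is therefore a conjugate by an element of $H$, and so lies in $H\cap\Gamma_1=\ker\varphi$. Consequently every function in $\cM$ is invariant under $z\mapsto z+p$. That is, it has the form $\alpha+\beta\,\Delta(p,t_1)$ with $\alpha,\beta\in\QQ$.

If $\alpha=0$ for all of these functions, then the finitely generated group $\cM$ is generated by a single nonzero multiple of $\Delta(p,t_1)$. This contradicts \eqref{eq:gcd}, since $|\Delta(p,s_n)|\to\infty$. So some function has $\alpha\neq0$. Combining it with $f_0$, we find a nonzero integer constant in $\cM$. Condition \eqref{eq:gcd} then depends only on $z$ modulo this constant, so it holds at $z'_n$.
\end{proof}

\section{A bundle whose rank depends on parity}\label{sec:example}

The goal of this section is Theorem \ref{thm:example}. We look for a monodromy that is trivial on mod $2$ homology, that negates an integral cohomology class $\psi$, and that moves points slowly in the direction of $\psi$. The last property will produce a second fibration of a double cover.

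Let $F$ be the double cover of a disk, branched over points $p_1,\dots,p_{2h+1}$ lying in order on a line. Let $\iota$ be the covering involution, and let $a_j$ be the curve over the segment $p_jp_{j+1}$. A round circle enclosing an even number of branch points lifts to two curves exchanged by $\iota$. Define three such pairs:
\[c,c'\text{ around }p_1,\dots,p_8;\qquad b,b'\text{ around }p_5,\dots,p_{10};\qquad d,d'\text{ around }p_3,\dots,p_6.\]
The middle circle crosses each of the other two twice, and each resulting lens contains an even number of branch points. So we may choose the notation such that $b$ misses $c\cup d'$, while $b'$ misses $c'\cup d$. The curves $c,c'$ cut $F$ into two connected pieces. Let $S_1$ be the one over the inside of their circle, and $S_2$ the other. Put
\begin{align*}
\cA_0&=\{a_2,a_6,a_9,a_{11},\dots,a_{2h-1}\},\qquad\cA=\cA_0\cup\{b,b'\},\\
\cB&=\{d,d',a_1,a_3,a_5,a_7,a_{10},a_{12},\dots,a_{2h}\}.
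\end{align*}
Each of $\cA$ and $\cB$ is a multicurve, and $b,b'$ are the only curves in them that meet $c\cup c'$.

The two multicurves are in minimal position. Indeed, the only pairs meeting more than once are $b,d$ and $b',d'$, and each of the four regions cut out by their two circles contains branch points. The projection of $\cA\cup\cB$ to the disk is a connected graph through all the branch points. Hence $\cA\cup\cB$ fills $F$.

Choose thin annuli around these curves, permuted by $\iota$. Write $\tau$ for the square of the right Dehn twist about a curve or multicurve, supported in these annuli and chosen compatibly with $\iota$. Define
\[f=\iota\circ\tau_b\,\tau_{\cA_0}\,\tau_{\cB}^{-1},\qquad\text{so that}\qquad f^2=\bigl(\tau_{b'}\,\tau_{\cA_0}\,\tau_{\cB}^{-1}\bigr)\bigl(\tau_b\,\tau_{\cA_0}\,\tau_{\cB}^{-1}\bigr).\]
Here $f^2$ is a product of positive twists about $\cA$ and negative twists about $\cB$, in which every curve occurs. By Penner's theorem \cite{Penner}, $f^2$ is pseudo-Anosov. So the interior $X$ of the mapping torus of $f$ is hyperbolic, with one cusp.

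Let $\psi\in H^1(F;\ZZ)$ be dual to $c$. It vanishes on all the twisting curves, and $\iota$ acts as $-1$ on homology. Hence $f^*\psi=-\psi$. Let $\widetilde F$ be the infinite cyclic cover dual to $\psi$, with deck transformation $T$, and let $\tilde f$ be a lift of $f$. Then
\[Q=\pi_1X/\pi_1\widetilde F=\langle T,\tilde f\mid\tilde fT\tilde f^{-1}=T^{-1}\rangle.\]
Let $X'\to X$ be the double cover with monodromy $f^2$. Its group maps onto $\langle\tilde f^2,T\rangle\cong\ZZ^2$. Let $\phi,\psi\in H^1(X';\ZZ)$ be the basis dual to $\tilde f^2,T$. Thus $\phi$ is the class of the fiber $F$. The deck involution fixes $\phi$ and negates $\psi$.

\begin{lemma}\label{lem:second}
The kernel of $\phi+\psi\colon\pi_1X'\to\ZZ$ is a free group of rank $2h$.
\end{lemma}

\begin{proof}
The surface $\widetilde F$ is a chain of pieces, which alternate between lifts of $S_1$ and $S_2$, and $T$ shifts the chain by two pieces. The map $\tilde f^2$ is obtained from the displayed formula for $f^2$ by lifting each twist to be the identity outside the lifted annuli. Call each of the two bracketed factors a \emph{step}. The twists about $\cA_0$ and $\cB$ preserve every piece. So a step moves a point by at most one piece, and only its final twist, $\tau_b$ or $\tau_{b'}$, can do this.

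Suppose that $\tau_b$ has just moved a point into a lift of $S_1$. The point lies over the annulus around $b$. The only curve of $\cB$ meeting $b$ inside $S_1$ is $d$. So after $\tau_\cB^{-1}$, the point lies over the annulus of $b$ or of $d$. After $\tau_{\cA_0}$, it lies over the annulus of $b$, of $d$, or of a curve of $\cA_0$. None of these curves meets $b'$, so the point does not change pieces in this step. The same holds with $b$ and $b'$ exchanged. Hence a point changes pieces in at most two of any three consecutive steps.

Choose a smooth function $\eta\colon\widetilde F\to\RR$ with $\eta\circ T=\eta+1$. We have shown that $|\eta\circ\tilde f^{2n}-\eta|\leq 2n/3+O(1)$. Replacing $\eta$ by the average of $\eta\circ\tilde f^{2j}$ over $0\leq j<n$, for a large $n$, we may assume $|\eta\circ\tilde f^2-\eta|<3/4$. Now use Fried's construction of cross sections \cite{Fried}. Interpolating from $\eta$ to $\eta\circ\tilde f^2$ across $\widetilde F\times[0,1]$ gives a closed $1$--form on $X'$ representing $\psi$, whose value on the suspension vector field is less than $1$ in absolute value. So for $|\lambda|\leq1$, the class $\phi+\lambda\psi$ is represented by a closed form that is positive on the suspension flow.

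By Thurston's theorem \cite{Thurston}, all these classes lie in the open cone over one fibered face, and the Thurston norm is linear there. The deck involution exchanges $\phi+\psi$ and $\phi-\psi$, so both have the same norm as $\phi$, namely $2h-1$. The class $\phi+\psi$ is primitive. Its fiber is therefore connected, with nonempty boundary and Euler characteristic $1-2h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:example}]
Let $q=\Delta(\partial F,s)$. The map $f$ acts trivially on $H_1(F;\ZZ/2)$, so $H_1(X;\ZZ/2)$ has dimension $2h+1$. The slope $s$ vanishes in this group exactly when $q$ is even. This gives the stated values as lower bounds for the rank. Since $\pi_1X$ has $2h+1$ generators, the even case is complete.

Suppose $q$ is odd, and let $K=\ker(\phi+\psi)$. By Lemma \ref{lem:second}, it suffices to show that $K\cdot\ncl{s}=\pi_1X$. As $K$ contains $\pi_1\widetilde F$, we may work in $Q$. The image of $K$ contains $T\tilde f^{-2}$. The image of $s$ has the form $T^j\tilde f^{\pm q}$, so its commutator with $T$ is $T^{\pm2}$. The quotient $Q/\langle T^2\rangle$ is abelian, and dividing further by $T\tilde f^{-2}$ leaves a cyclic group of order $4$ generated by $\tilde f$. In this group $s$ is an odd power of $\tilde f$, and so it is a generator. Thus $K$ surjects onto $\pi_1X(s)$.

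A fiber with one tube attached gives a Heegaard splitting of $X$ of genus $2h+1$. There is none of smaller genus, since one side would be a handlebody and $\pi_1X$ has rank $2h+1$. By \cite[Theorem 1.1]{FP}, if $\ell(s)>2\pi(4h-1)$ and every longitude of $s$ is longer than $6(4h-3)$, then any genus $2h$ Heegaard surface of $X(s)$ is isotopic to one of $X$. So for these slopes, which are all the slopes off finitely many lines, $X(s)$ has genus $2h+1$. Finally, the primitive vectors with $q$ odd have density $2/3$.
\end{proof}

\section{Completing the proof}\label{sec:assembly}

We now turn an arbitrary generating set of $\Gamma(s_n)$ into a single scheme. The tool is the following theorem of Kapovich and Weidmann, which holds for any action on a proper $\delta$--hyperbolic space. We state it for $\Gamma(s_n)$ acting on $\cX_n$.

\begin{theorem}[{\cite[Theorem 2.4]{KW}}]\label{thm:KW}
Let $U_1,\dots,U_m$ be nontrivial subgroups and $h_1,\dots,h_l$ be elements, together generating a group $U$. Suppose that $U$ is not the free product of the $U_j$ and a free group with basis $h_1,\dots,h_l$. Then we can replace the $U_j$ by conjugates and the $h_j$ by other elements, still generating $U$, so that one of the following holds. The constant $\kappa$ depends only on $m+l$ and $\delta$.
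\begin{enumerate}
\item $d(C(U_i),C(U_j))<\kappa$ for some $i\neq j$.
\item $d(C(U_i),h_jC(U_i))<\kappa$ for some $i,j$.
\item $d(z,h_jz)<\kappa$ for some $j$ and some point $z$.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:single}
Suppose that $\rank\Gamma(s_n)\leq r$ almost always. Then there is a reduced marked scheme of cost at most $r$ whose groups almost always equal $\Gamma(s_n)$.
\end{proposition}

\begin{proof}
A \emph{configuration} consists of reduced marked schemes $\cS_1,\dots,\cS_m$, of costs at most $c_1,\dots,c_m$, and an integer $l\geq0$, subject to two conditions. First, $c_1+\dots+c_m+l\leq r$. Second, almost always the groups $L^j_n$ of the schemes are nontrivial, and $\Gamma(s_n)$ is generated by conjugates of $L^1_n,\dots,L^m_n$ together with $l$ further elements.

There is a configuration with $m=0$ and $l=r$. Choose one that minimizes $m+2l$. We must show that $(m,l)=(1,0)$, so suppose not.

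\begin{claim}\label{claim:path}
Let $u_n\in\Gamma(s_n)$ have bounded $d_n$--length. Then there is a marked scheme whose graph is a path between two black vertices, whose vertex groups are trivial, and whose label from end to end is almost always $u_n$.
\end{claim}

\begin{proof}[Proof of claim]
Almost always, $u_n$ is the image of $\gamma_0y_{n,1}\gamma_1\cdots y_{n,t}\gamma_t$, where $t\geq1$, the elements $\gamma_j\in\Gamma$ and the indices $i_j$ are fixed, and $y_{n,j}\in P_{i_j}$. Take a path with $t$ white vertices, of indices $i_j$. Give the edge entering the $j$th white vertex the element $\gamma_{j-1}$ and the offset $y_{n,j}$. Give the edge leaving it offset $0$ and element $1$, except that the last edge has element $\gamma_t^{-1}$.
\end{proof}

Form $G$ and $\cX_n$ from $\cS_1,\dots,\cS_m$, as in Section \ref{sec:hulls}. Since $\Gamma(s_n)$ is neither cyclic nor a nontrivial free product, Theorem \ref{thm:KW} applies, with $\kappa$ independent of $n$. One of its conclusions holds almost always, with fixed indices. We write the resulting subgroups as $U_j=a_jL^j_na_j^{-1}$, where $a_j$ depends on $n$. Then $C(U_j)=a_jC(L^j_n)$.

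Suppose that (1) holds for $U_1$ and $U_2$. By Proposition \ref{prop:hull}, the cosets $a_1L^1_n$ and $a_2L^2_n$ are a bounded $d_n$--distance apart. After changing coset representatives, $u_n=a_1^{-1}a_2$ has bounded length. Join the base vertices of $\cS_1$ and $\cS_2$ by the path of Claim \ref{claim:path}. The groups of the new scheme are conjugate to $\langle U_1,U_2\rangle$. For arbitrary offsets, it represents a subgroup generated by a subgroup $\cS_1(x)$ and a conjugate of a subgroup $\cS_2(x')$. So its cost is at most $c_1+c_2$.

Suppose that (2) holds for $U_1$ and $h_1$. By Proposition \ref{prop:hull}, $a_1^{-1}h_1a_1\in L^1_nu_nL^1_n$ for some $u_n$ of bounded length. Attach both ends of the path of Claim \ref{claim:path} to the base vertex of $\cS_1$. The groups of the new scheme are conjugate to $\langle U_1,h_1\rangle$, and its cost is at most $c_1+1$.

Suppose that (3) holds for $h_1$. Applying $\rho$, we see that $h_1$ is conjugate to an element $u_n$ of bounded length. If $h_1$ is trivial, discard it. Otherwise identify the two ends of the path of Claim \ref{claim:path}. This gives a scheme of cost at most $1$ whose groups are conjugate to $\langle h_1\rangle$.

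In each case, reduce the new scheme by Proposition \ref{prop:fold}. Its cost does not grow and its groups do not shrink. We obtain a configuration with smaller $m+2l$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part \eqref{i:periodic} follows by applying part \eqref{i:max} in both directions. Suppose that part \eqref{i:max} fails for every $N$. Taking $N=n!$ gives sequences $s_n,s'_n$ satisfying \eqref{eq:standing}, with
\[\rank\Gamma(s'_n)>\rank\Gamma(s_n).\]
These ranks are at most $\rank\Gamma$, so $\rank\Gamma(s_n)$ almost always equals one number $r$.

Let $\cS$ be the scheme given by Proposition \ref{prop:single}. If some vertex group of $\cS$ is a virtual fiber, then Proposition \ref{prop:fiber} gives $\rank\Gamma(s'_n)\leq r$ almost always. Otherwise all the groups $J_v$ are geometrically finite, by Theorem \ref{thm:tame}. Lemma \ref{lem:wide} then shows that the base vertex has group $\Gamma$. Hence $\cS(x,s'_n)=\Gamma(s'_n)$ for every $x$. Since $\cS$ has cost at most $r$, we again obtain $\rank\Gamma(s'_n)\leq r$ almost always. Both cases contradict the choice of the sequences.
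\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:density}]
The tuples that are not $N$--generic have density zero. Primitive vectors are equidistributed among the finitely many primitive residue classes modulo $N$. So the first statement follows from Theorem \ref{thm:main}\eqref{i:periodic}. By \cite[Theorem 1.1]{FP}, outside a set of density zero the Heegaard genus of $X(s)$ equals the least genus of a Heegaard surface of $X$. The second statement therefore follows from the first.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, \emph{Tameness of hyperbolic $3$--manifolds}, arXiv:math/0405568.

\bibitem{Bass} H. Bass, \emph{Covering theory for graphs of groups}, J. Pure Appl. Algebra \textbf{89} (1993), 3--47.

\bibitem{BW} H. Bigdely and D. T. Wise, \emph{Quasiconvexity and relatively hyperbolic groups that split}, Michigan Math. J. \textbf{62} (2013), 387--406. arXiv:1211.1993.

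\bibitem{BS} I. Biringer and J. Souto, \emph{Thick hyperbolic $3$--manifolds with bounded rank}, arXiv:1708.01774.

\bibitem{BZ} M. Boileau and H. Zieschang, \emph{Heegaard genus of closed orientable Seifert $3$--manifolds}, Invent. Math. \textbf{76} (1984), 455--468.

\bibitem{CG} D. Calegari and D. Gabai, \emph{Shrinkwrapping and the taming of hyperbolic $3$--manifolds}, J. Amer. Math. Soc. \textbf{19} (2006), 385--446.

\bibitem{Canary} R. D. Canary, \emph{A covering theorem for hyperbolic $3$--manifolds and its applications}, Topology \textbf{35} (1996), 751--778.

\bibitem{Dahmani} F. Dahmani, \emph{Combination of convergence groups}, Geom. Topol. \textbf{7} (2003), 933--963.

\bibitem{Fried} D. Fried, \emph{The geometry of cross sections to flows}, Topology \textbf{21} (1982), 353--371.

\bibitem{FP} D. Futer and J. S. Purcell, \emph{Explicit Dehn filling and Heegaard splittings}, Comm. Anal. Geom. \textbf{21} (2013), 625--650.

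\bibitem{GM} D. Groves and J. F. Manning, \emph{Quasiconvexity and Dehn filling}, Amer. J. Math. \textbf{143} (2021), 95--124. arXiv:1708.07968.

\bibitem{Hruska} G. C. Hruska, \emph{Relative hyperbolicity and relative quasiconvexity for countable groups}, Algebr. Geom. Topol. \textbf{10} (2010), 1807--1856.

\bibitem{KW} I. Kapovich and R. Weidmann, \emph{Freely indecomposable groups acting on hyperbolic spaces}, Internat. J. Algebra Comput. \textbf{14} (2004), 115--171. arXiv:math/0203015.

\bibitem{KW2} I. Kapovich and R. Weidmann, \emph{Kleinian groups and the rank problem}, Geom. Topol. \textbf{9} (2005), 375--402.

\bibitem{KWM} I. Kapovich, R. Weidmann and A. Myasnikov, \emph{Foldings, graphs of groups and the membership problem}, Internat. J. Algebra Comput. \textbf{15} (2005), 95--128.

\bibitem{Li} T. Li, \emph{Rank and genus of $3$--manifolds}, J. Amer. Math. Soc. \textbf{26} (2013), 777--829.

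\bibitem{MR} Y. Moriah and H. Rubinstein, \emph{Heegaard structures of negatively curved $3$--manifolds}, Comm. Anal. Geom. \textbf{5} (1997), 375--412.

\bibitem{Penner} R. C. Penner, \emph{A construction of pseudo-Anosov homeomorphisms}, Trans. Amer. Math. Soc. \textbf{310} (1988), 179--197.

\bibitem{RS} Y. Rieck and E. Sedgwick, \emph{Persistence of Heegaard structures under Dehn filling}, Topology Appl. \textbf{109} (2001), 41--53.

\bibitem{Shalen} P. B. Shalen, \emph{Hyperbolic volume, Heegaard genus and ranks of groups}, Geom. Topol. Monogr. \textbf{12} (2007), 335--349.

\bibitem{Souto} J. Souto, \emph{Geometry, Heegaard splittings and rank of the fundamental group of hyperbolic $3$--manifolds}, Geom. Topol. Monogr. \textbf{12} (2007), 351--399.

\bibitem{Thurston} W. P. Thurston, \emph{A norm for the homology of $3$--manifolds}, Mem. Amer. Math. Soc. \textbf{59} (1986), no.~339, 99--130.

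\bibitem{WW} R. Weidmann and T. Weller, \emph{Foldings in relatively hyperbolic groups}, arXiv:2403.17686.

\end{thebibliography}

\end{document}
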